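\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Prob}{\operatorname{P}}

\begin{document}

\title{The Optimal Age of Gossip in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Updates from a source spread by gossip, and each node wants its copy to be as few versions out of date as possible. Transmission rate on each edge of an arbitrary undirected graph is bought at a given price. This work determines, up to a universal constant factor, which average ages can be achieved within a budget. The answer is an explicit integral of ball sizes in the graph or, when each node has its own age target, a convex program built from that integral. It is achieved by a tree that can be computed in polynomial time. Thus, however many paths a gossip network offers, a tree of comparable cost keeps every node at least as fresh. The converse holds for all independent stationary link clocks, Poisson or not. When the total gossip rate is proportional to the network size $n$, the optimal age is shown to be of order $\sqrt{n}$ on the ring, $\log^2 n$ on the planar grid, and constant on grids of higher dimension.
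\end{abstract}

\section{Introduction}\label{sec:intro}
In a gossip network, nodes forward their freshest update at random times and without coordination. Yates \cite{Yates} introduced a version age of information (AoI) for such networks and gave a recursion for its average. The recursion can have $2^n-1$ equations, which he attributed to the many paths by which an update can reach a node. The age has since been evaluated on rings, grids and general graphs of bounded degree, usually with each node dividing a fixed rate evenly among its neighbors \cite{Buyukates,Grid,MM,Survey}.

These results say how fresh a given network is. A designer needs to know how the rates should be chosen, and how fresh the nodes can then be. This optimization is not convex. For example, if a node is joined to the source by two long identical routes, an even split of the budget gives nearly twice the age obtained by spending it all on either route.

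In this work, we solve the design problem up to a universal constant factor, on every undirected graph and for all edge prices. We characterize the whole region of achievable age vectors, and we show that trees suffice to reach it.

The main difficulty is the converse. Many slow links can imitate one fast link, because one of them is likely to have just transmitted. Moreover, the same slow links might be reused in this way at many time scales. With one-way links this does happen, and path diversity then saves a factor of order $\log n$. The key step of this work is a multiscale argument showing that it saves only a constant factor when each edge has the same price in both directions.

\section{System Model and Summary of Results}\label{sec:model}
A source node $0$ and nodes $\Ncal=\{1,\ldots,n\}$ form a connected undirected graph $G$. Each edge $\{i,j\}$ has a price $c_{ij}=c_{ji}>0$ and provides two directed links, $(i,j)$ and $(j,i)$. A \emph{network} assigns to each link a rate $\lambda_{ij}\ge0$. The rates need not be symmetric. The \emph{cost} of the network is
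\begin{equation}
C=\sum_{(i,j)}c_{ij}\lambda_{ij}.
\end{equation}

Node $i$ sends its current update to node $j$ at the ticks of a clock, which is a stationary point process of rate $\lambda_{ij}$. The clocks are mutually independent. They are Poisson in \cite{Yates}; here they may also be bursty, or periodic with random phases. The source generates new versions as an independent Poisson process $N_0(t)$ of rate $\lambda_{00}$. All nodes are current at time $0$, and a receiver always keeps the fresher of two versions. The version age $X_i(t)$ is the number of versions by which node $i$ trails the source, and its limiting average is
\begin{equation}
\vbar_i=\lim_{t\to\infty}\E[X_i(t)].
\end{equation}
All ages are proportional to $\lambda_{00}$, so we take $\lambda_{00}=1$ unless it is displayed. Speeding up all link clocks by a factor $t$ multiplies the cost by $t$ and divides every age by $t$.

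A \emph{tree network} has Poisson clocks, and its links of positive rate form a spanning tree directed away from the source. In a tree network, $\vbar_i$ is the sum of $1/\lambda_e$ over the links $e$ on the path from $0$ to $i$.

Our results are stated in terms of a metric. Give link $e$ the \emph{length} $\ell_e=\sqrt{c_e}$, let $d$ be the shortest-path distance, and let $B(i,r)=\{u: d(i,u)\le r\}$. Given weights $w_1,\ldots,w_n>0$, set $w_0=\infty$ and $w(S)=\sum_{u\in S}w_u$. Define
\begin{align}
\Gamma_i(w)&=\int_0^{d(0,i)}\frac{dr}{\sqrt{w(B(i,r))}},\label{eq:Gamma}\\
I(w)&=\sum_{i\in\Ncal}w_i\Gamma_i(w).
\end{align}
We can read $\sqrt{w(B(i,r))}$ as the speed at which updates should travel when they are at distance $r$ from node $i$. Our main result says that this schedule can be met and cannot be substantially improved.

\begin{theorem}\label{thm:main}
There is a universal constant $\kappa>0$ such that the following hold for every graph, all prices and all weights.

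(a) There is a tree network, computable in polynomial time, with
\begin{equation}
C\le 32\,I(w),\qquad \vbar_i\le 32\,\Gamma_i(w)\quad\text{for all }i\in\Ncal.
\end{equation}

(b) Every network with finite ages satisfies
\begin{equation}\label{eq:converse}
C\cdot\sum_{i\in\Ncal}w_i\vbar_i\ge\kappa\,I(w)^2.
\end{equation}
Hence the least weighted age $\sum_iw_i\vbar_i$ under a budget $C_0$ lies between $\kappa I(w)^2/C_0$ and $1024\,I(w)^2/C_0$.
\end{theorem}

The proof is given in Section~\ref{sec:analysis}. It yields $\kappa=2^{-58}$. We have not tried to optimize this value, and it should not be used as a numerical estimate.

In Section~\ref{sec:applications}, we use Theorem~\ref{thm:main} to describe the whole age region. For age targets $a_1,\ldots,a_n>0$, let $C^*(a)$ be the infimum of the costs of networks with $\vbar_i\le a_i$ for all $i$. Since each $\Gamma_i$ is convex in $w$,
\begin{equation}\label{eq:V}
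V(a)=\min\Bigl\{\sum_{i\in\Ncal}w_ia_i:\ \Gamma_i(w)\le a_i\text{ for all }i\Bigr\}
\end{equation}
is a convex program in $n$ variables.

\begin{theorem}\label{thm:region}
(a) For all targets,
\begin{equation}
\kappa V(a)\le C^*(a)\le 1024\,V(a).
\end{equation}
The upper bound is achieved by a tree network. A tree network that meets every target, at a cost within a universal factor of $C^*(a)$, can be found in polynomial time.

(b) Given any network with rates $\lambda_{ij}$ and finite ages $\vbar_i$, there is a random tree network with rates $\lambda'_{ij}$ such that every outcome has ages $\vbar'_i\le\vbar_i$ at all nodes, and on every edge
\begin{equation}
\E[\lambda'_{ij}+\lambda'_{ji}]\le\frac{2048}{\kappa}(\lambda_{ij}+\lambda_{ji}).
\end{equation}
\end{theorem}

Part (b) does not involve prices. It says that any gossip network can be replaced by slow time sharing among trees. No node becomes staler, and the long-run traffic on each edge grows by at most a constant factor.

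Finally, we specialize to the resources used in \cite{Yates}. There the source has total rate $\lambda$ and the nodes together have rate $n\lambda$. Let $G_0$ be a connected graph on $\Ncal$, let $n_i(r)$ be the number of nodes within $r$ hops of $i$, including $i$, and put
\begin{equation}\label{eq:g}
g=\frac1n\sum_{i\in\Ncal}\ \sum_{0\le r<\sqrt n}\frac{1}{\sqrt{n_i(r)}}.
\end{equation}

\begin{theorem}\label{thm:graph}
Suppose the source may divide rate $\lambda$ among the nodes, and rate $n\lambda$ may be divided among the links of $G_0$. Then
\begin{equation}
\inf\ \frac1n\sum_{i\in\Ncal}\vbar_i=\Theta\Bigl(\frac{\lambda_{00}}{\lambda}\,g^2\Bigr),
\end{equation}
with universal constants. If $G_0$ has diameter at most $\sqrt n$, the same holds when the source rates are fixed at $\lambda_{0i}=\lambda/n$.
\end{theorem}

Table~\ref{tab:orders} lists some consequences. Uniform gossip is order-optimal on the ring, but on every grid of dimension at least two it is polynomially worse than the optimum.

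\begin{table}[t]
\caption{Order of the average version age when $\lambda_{00}/\lambda=1$}
\label{tab:orders}
\centering
\begin{tabular}{lcc}
\hline
Graph & Uniform rates \cite{Yates,Buyukates,MM} & Optimal rates\\
\hline
Ring & $\sqrt n$ & $\sqrt n$\\
Two-dimensional torus & $n^{1/3}$ & $\log^2n$\\
Torus of dimension $D\ge3$ & $n^{1/(D+1)}$ & $1$\\
Complete graph & $\log n$ & $1$\\
\hline
\end{tabular}
\end{table}

\section{Related Work}\label{sec:related}
After the analysis of the complete graph in \cite{Yates}, the $\sqrt n$ scaling of the ring was proved in \cite{Buyukates} and an $O(n^{1/3})$ bound for the grid in \cite{Grid}. Maranzatto and Michelen \cite{MM} identified the age of Poisson gossip with a first passage percolation time. From this they obtained the order of the age of uniform gossip on all graphs of bounded degree. Our Lemma~\ref{lem:fpp} is their argument, with the observation that it needs only independent stationary clocks. Non-Poisson updating was studied on trees in \cite{Renewal} and on rings in \cite{RingRenewal}. A broader overview is given in \cite{Survey}.

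Earlier optimization results address other decisions or particular topologies. With the gossip rates held fixed, the source's transmissions are optimized in \cite{Ioannidis,Mitra,Hasan}. Link activation along prescribed routes is optimized in \cite{Talak}, and clustered topologies are compared in \cite{Buyukates}. We know of no earlier approximation guarantee for choosing the gossip rates on a general graph.

For distributed averaging, the best gossip rates are found by semidefinite programming \cite{Boyd}. Minimizing effective resistance is also a convex problem \cite{Ghosh}, and effective resistance is a lower bound on the mean passage time when delays are exponential and rates are symmetric \cite{LPP}. However, this bound does not give the order of the optimal age; see Section~\ref{sec:graph}.

On a fixed tree, the best rates follow a square-root rule of the kind in \cite{Kleinrock}. If $W_e$ is the total weight served by link $e$, the least product of cost and weighted age is $(\sum_e\sqrt{c_eW_e})^2$. Choosing the best tree is therefore a single-sink buy-at-bulk problem, for which constant-factor algorithms are known \cite{GMM}. Its continuum analogue is branched transport, where the exponent $1/2$ is known to be critical in the plane \cite{BCM}. Theorem~\ref{thm:main}(a) is close to this literature, and its hub selection rule is that of Mettu and Plaxton \cite{MP}. These results do not compare trees with networks in which updates race along many random paths. That comparison is Theorem~\ref{thm:main}(b).

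The integral \eqref{eq:Gamma} is the majorizing measure integral for processes with square-integrable increments \cite{Talagrand}. The device of choosing weights that balance such integrals, which we use for Theorem~\ref{thm:region}, also comes from that theory; see \cite{BDOS}.

\section{Applications of Theorem~\ref{thm:main}}\label{sec:applications}
We begin with a toy example, then prove Theorems~\ref{thm:region} and~\ref{thm:graph}, and finally show that symmetric prices are needed.

\subsection{Toy example}
Trees are not exactly optimal. Consider the triangle with $c_{01}=c_{02}=1$ and $c_{12}=9/25$. The least value of $C(\vbar_1+\vbar_2)$ is $4$ for the star and $(\sqrt2+3/5)^2>4$ for a path. Now take Poisson clocks with $\lambda_{01}=\lambda_{02}=3$ and $\lambda_{12}=\lambda_{21}=1$. The recursion of \cite{Yates} gives
\[
\vbar_1=\vbar_2=\frac{1+1/6}{3+1}=\frac7{24}.
\]
Since $C=168/25$, the product is $3.92$. Theorem~\ref{thm:main} shows that such gains cannot accumulate without bound in a large graph.

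\subsection{Proof of Theorem~\ref{thm:region}}
Let $w$ be feasible in \eqref{eq:V}. Then $I(w)\le\sum_iw_ia_i$. Take the tree of Theorem~\ref{thm:main}(a) and multiply its rates by $32$. It meets every target and costs at most $1024\sum_iw_ia_i$. This proves the upper bound.

For the lower bound, let $d_i>0$ be the distance from $i$ to its nearest other node, the source included. From \eqref{eq:Gamma},
\[
d_i\le\sqrt{w_i}\,\Gamma_i(w)\le d(0,i).
\]
Hence the continuous map $w\mapsto(w_i\Gamma_i(w)^2/a_i^2)_{i\in\Ncal}$ sends the box
\begin{equation}\label{eq:box}
(d_i/a_i)^2\le w_i\le(d(0,i)/a_i)^2,\qquad i\in\Ncal,
\end{equation}
into itself. By Brouwer's theorem it has a fixed point $w$, and this $w$ satisfies $\Gamma_i(w)=a_i$ for all $i$. It is feasible, so $I(w)=\sum_iw_ia_i\ge V(a)$. A network that meets the targets has $\sum_iw_i\vbar_i\le I(w)$. Therefore \eqref{eq:converse} gives $C\ge\kappa I(w)\ge\kappa V(a)$.

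The same argument shows that both bounds persist when \eqref{eq:V} is restricted to the box \eqref{eq:box}. Each $\Gamma_i$ is a nonnegative combination of at most $n$ inverse square roots of linear functions. The restricted convex program can thus be solved to within a constant factor in polynomial time. This completes part (a).

For part (b), delete the edges with $\lambda_{ij}+\lambda_{ji}=0$. The graph stays connected because the ages are finite. Let $x$ be the vector of the totals $\lambda_{ij}+\lambda_{ji}$ on the remaining edges, and let $M=1024/\kappa$. Consider the tree networks whose ages are at most $\vbar_i$ at every node. Let $\mathcal K$ be the set of vectors that are coordinatewise at least some convex combination of their edge totals. This set is convex and upward closed. For every positive price vector $c$, part (a) gives
\[
\inf_{z\in\mathcal K}c\cdot z\le M\,c\cdot x.
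\]
Adding a vanishing amount to every price extends this inequality to all $c\ge0$. By the separating hyperplane theorem, $Mx$ lies in the closure of $\mathcal K$. Since every coordinate of $x$ is positive, $2Mx\in\mathcal K$, which is the claim.

\emph{Worst-node age.} With equal targets, Theorem~\ref{thm:region} and the identity $\Gamma_i(tw)=\Gamma_i(w)/\sqrt t$ show that the least value of $\max_i\vbar_i$ under a budget $C_0$ is $\Theta(\gamma^2/C_0)$, where
\begin{equation}
\gamma=\min_{w(\Ncal)=1}\ \max_{i\in\Ncal}\Gamma_i(w).
\end{equation}
The same formula applies when every node is a source and each transmission carries the sender's latest version of every status. The worst age over all pairs is at least the worst age for any one source. Conversely, using the tree for that source in both directions doubles the cost and at most doubles the worst age.

\subsection{Proof of Theorem~\ref{thm:graph}}\label{sec:graph}
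Join the source to every node at price $n$, give each edge of $G_0$ price $1$, and take $w_i=1$. Every permitted network costs at most $2n\lambda$, and every network of cost at most $n\lambda$ is permitted. Here $d(0,i)=\sqrt n$, and balls of smaller radius are hop balls of $G_0$. So $\Gamma_i(w)$ lies between the inner sum in \eqref{eq:g} and half of that sum, and $ng/2\le I(w)\le ng$. The first claim now follows from Theorem~\ref{thm:main}.

For the second claim only the upper bound is needed. Fix a node $h$, and apply Theorem~\ref{thm:main}(a) to $G_0$ with $h$ in the role of the source and with unit prices and weights. Because the diameter is at most $\sqrt n$, we have $\sum_{i\ne h}\Gamma_i\le ng$. Use each tree edge in both directions and multiply all rates by $\lambda/(64g)$. The total rate is then at most $n\lambda$. The mean delay along the tree between $h$ and a uniformly random node, in either direction, is at most $2048g^2/\lambda$.

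Now use Lemma~\ref{lem:fpp} below. The least delay among the $n$ source links has mean $1/\lambda$, and it leads to a uniformly random node, independent of the other delays. Routing from that node to $h$ and then to $i$ gives
\[
\frac1n\sum_{i\in\Ncal}\vbar_i\le\frac{1+4096g^2}{\lambda}.
\]
Since $g\ge1$, this completes the proof.

On a torus of fixed dimension $D$, the count $n_i(r)$ has order $\min\{(r+1)^D,n\}$. Thus $g$ has order $n^{1/4}$ for $D=1$, order $\log n$ for $D=2$, and order $1$ for $D\ge3$. On the complete graph, $g\le2$. This gives Table~\ref{tab:orders}.

The planar case shows the limit of the electrical bound of \cite{LPP}. With uniform gossip rates and the source attached to one node, all effective resistances are $O(\lambda^{-1}\log n)$. Yet no allocation has average age below order $\lambda^{-1}\log^2n$.

\subsection{One-way links}
Theorem~\ref{thm:region} fails if links may be offered in only one direction. Let the source be linked to $2^J$ relays at unit price. For each $k=0,\ldots,J$, split the relays into $2^{J-k}$ blocks of size $2^k$. Give each block its own client, with a one-way link of price $8^{-J}$ from every relay in the block. There are fewer than $3\cdot2^J$ nodes.

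Use Poisson clocks, with rate $1$ on the source links and rate $2^J$ on the client links. The cost is at most $2^J+1$. The client of a block of size $2^k$ has age at most $2^{-k}+2^{-J}\le2^{1-k}$.

In a tree network with the same guarantees, each block of size $2^k$ must contain a relay whose source rate is at least $2^{k-1}$. Every $x\ge0$ satisfies $x\ge\sum_{k\ge0}2^{k-2}\mathbf 1\{x\ge2^{k-1}\}$. Summing this over the source rates, the tree costs at least
\[
\sum_{k=0}^J2^{J-k}2^{k-2}=\frac{J+1}{4}\,2^J.
\]
It is more expensive by a factor of order $\log n$.

\section{Passage Times for Age Optimization}\label{sec:analysis}
In this section we express the age as a passage time and then prove the two parts of Theorem~\ref{thm:main}.

\subsection{Version age as a passage time}
Let the \emph{delay} $\tau_e$ of link $e$ be distributed as the time from a fixed instant back to the previous tick of its clock. Take the delays to be independent. An interval of length $x$ contains $\lambda_ex$ ticks on average, so
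\begin{equation}\label{eq:delay}
\Prob[\tau_e\le x]\le\lambda_ex.
\end{equation}
For a Poisson clock, $\tau_e$ is exponential with rate $\lambda_e$. Let $T_i$ be the least total delay of a directed path from $0$ to $i$.

\begin{lemma}\label{lem:fpp}
For every network, $\vbar_i=\lambda_{00}\E[T_i]$.
\end{lemma}
\begin{IEEEproof}
Extend the clocks to negative times, and fix $t$ and $i$. Let $D_u$ be the least $x$ such that a chain of successive transmissions leaves $u$ at time $t-x$ and reaches $i$ by time $t$, with $D_i=0$. For $u\ne i$,
\[
D_u=\min_y\,(D_y+\tau'_{uy}),
\]
where $\tau'_{uy}$ is the time from $t-D_y$ back to the previous tick on $(u,y)$.

Compute the $D_u$ in increasing order by Dijkstra's algorithm. When a node $y$ is settled, its identity and $D_y$ depend only on the clocks of links into previously settled nodes. The clocks of links into $y$ are independent of these, and they are stationary. Given the past of the algorithm, the $\tau'_{uy}$ are therefore independent and distributed as the delays $\tau_{uy}$. It follows that $D_0$ has the law of $T_i$.

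Now $X_i(t)=N_0(t)-N_0(t-\min\{t,D_0\})$, and $N_0$ is independent of the clocks. Thus $\E[X_i(t)]=\lambda_{00}\E[\min\{t,T_i\}]$. Let $t\to\infty$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
We build a hierarchy of hubs in which routes at level $s$ carry updates at speed $4^s$. For each integer $s$, let
\[
\rho_s(x)=\min\{r\ge0: w(B(x,r))\ge16^s\}.
\]
This radius is nondecreasing in $s$, and $\rho_s(x)\le\rho_s(y)+d(x,y)$. Since $r<\rho_s(i)$ exactly when $w(B(i,r))<16^s$, summing a geometric series for each $r$ gives
\begin{equation}\label{eq:rhosum}
\sum_s4^{-s}\rho_s(i)\le\tfrac43\,\Gamma_i(w).
\end{equation}

At level $s$, scan the nodes in order of increasing $\rho_s$, starting with the source. Make $x$ a \emph{hub} unless an earlier hub lies within distance $2\rho_s(x)$. Every node $x$ then has a hub $p_s(x)$, scanned no later than $x$, with
\[
d(x,p_s(x))\le2\rho_s(x).
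\]
For very small $s$ every node is a hub, and for large $s$ only the source is. The balls $B(x,\rho_s(x))$ of distinct hubs are disjoint, and each has weight at least $16^s$.

If $u$ lies in the ball of a hub $x$, then $\rho_s(u)\ge\rho_s(x)/2$. Otherwise $p_s(u)$ would be a hub that precedes $x$ and lies within distance $2\rho_s(x)$ of it. Consequently,
\begin{equation}\label{eq:three}
\rho_{s+1}(x)\le\rho_{s+1}(u)+\rho_s(x)\le3\rho_{s+1}(u).
\end{equation}

For each level $s$ and each hub $x\ne0$ of that level, take a shortest route from $p_{s+1}(x)$ to $x$. Add rate $4^s/\ell_e$ to every link $e$ on the route. Since $c_e=\ell_e^2$, this costs $4^s$ times the length of the route, and so at most $2\cdot4^s\rho_{s+1}(x)$. Average \eqref{eq:three} over the ball of $x$ using the weights $w_u$, and sum over the disjoint balls. By \eqref{eq:rhosum},
\[
C\le\sum_s6\cdot4^{-s}\sum_{u\in\Ncal}w_u\rho_{s+1}(u)\le32\,I(w).
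\]

To bound the age of node $i$, let $x_s=i$ for very small $s$ and $x_{s+1}=p_{s+1}(x_s)$. The routes along this sequence form a walk from $0$ to $i$. Write $L_s=d(x_s,x_{s+1})$. The sum of $1/\lambda_e$ along the walk is at most $S=\sum_s4^{-s}L_s$, and
\[
L_s\le2\rho_{s+1}(x_s)\le2\rho_{s+1}(i)+2\sum_{h<s}L_h.
\]
Multiplying by $4^{-s}$ and summing gives
\[
S\le\tfrac{32}{3}\Gamma_i(w)+\tfrac23S.
\]
Only finitely many $L_s$ are nonzero, so $S\le32\,\Gamma_i(w)$.

Finally, keep only a shortest-path tree from the source with respect to the link costs $1/\lambda_e$, and use Poisson clocks. This tree network satisfies both bounds. The number of levels with a nonempty route is $O(1+\log(w(\Ncal)/\min_iw_i))$, so the construction takes polynomial time.

\subsection{Proof of Theorem~\ref{thm:main}(b)}
The plan is as follows. Working upward through the distance scales, each node claims a share of the cost of nearby links. If the claim can be met, that scale's contribution to $I(w)$ is paid for by the cost. If not, the nearby links have already been claimed. We show that cost claimed at smaller scales is spread too thinly to carry updates quickly, so that this scale is paid for by the node's age.

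Write $\mu_e=c_e\lambda_e$, so that $C=\sum_e\mu_e$. Fix
\[
K=2^{16},\qquad\delta=2^{-7},\qquad r_s=K^s\quad(s\in\mathbb Z).
\]

\subsubsection{Active scales}
For $i\in\Ncal$, let
\[
m_s(i)=w(B(i,12r_s)),\qquad f_s(i)=\frac{r_s}{\sqrt{m_s(i)}},
\]
with $f_s(i)=0$ if the ball contains the source. Splitting the integral \eqref{eq:Gamma} at the radii $12r_s$ gives $\Gamma_i(w)\le12K\sum_sf_s(i)$.

Call the pair $(i,s)$ \emph{active} if $m_s(i)<\infty$ and
\begin{equation}\label{eq:active}
m_{s+k}(i)\ge K^km_s(i)\quad\text{for all }k\ge0.
\end{equation}
There are finitely many active pairs. Given $s$ with $f_s(i)>0$, choose $s'\ge s$ to maximize $K^{-s'/2}f_{s'}(i)$. Then $(i,s')$ is active and $f_s(i)\le K^{-(s'-s)/2}f_{s'}(i)$. Summing a geometric series, we obtain
\begin{equation}\label{eq:Iactive}
I(w)\le24K\sum_{(i,s)\text{ active}}w_if_s(i).
\end{equation}

\subsubsection{Claims}
A link is \emph{near} $(i,s)$ if it has an endpoint in $B(i,r_s)$. It is \emph{short} at scale $s$ if $\ell_e\le r_s$, and \emph{long} otherwise.

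Initially, each link $e$ holds the amount $\mu_e$. Process the active pairs in order of increasing $s$, breaking ties arbitrarily. The pair $(i,s)$ takes a total of $\delta w_if_s(i)$ from the links that are near it and short at scale $s$. If they hold enough, the pair is \emph{served}. Otherwise it takes all that they hold. Clearly,
\begin{equation}\label{eq:served}
\sum_{(i,s)\text{ served}}w_if_s(i)\le C/\delta.
\end{equation}

Let $\mu_{e,s}$ be the total taken from $e$ at scale $s$, and define
\[
\nu_{e,s}=\begin{cases}
\sum_{k\ge0}4^{-k}\mu_{e,s-k}&\text{if }\ell_e\le r_s,\\
\lambda_e\ell_er_s&\text{if }\ell_e>r_s.
\end{cases}
\]
Two geometric sums give $\sum_s\nu_{e,s}\le3\mu_e$. Call an active pair $(i,s)$ \emph{rich} if
\[
\sum_{e\text{ near }(i,s)}\nu_{e,s}>\delta r_s\sqrt{m_s(i)}.
\]
For a rich pair,
\[
w_if_s(i)\le\frac1\delta\,\frac{w_i}{m_s(i)}\sum_{e\text{ near }(i,s)}\nu_{e,s}.
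\]
For any node $y$, the sum of $w_i/m_s(i)$ over $i\in\Ncal\cap B(y,r_s)$ is at most $1$, because each ball $B(i,12r_s)$ contains all these nodes. Since a link has two endpoints,
\begin{equation}\label{eq:rich}
\sum_{(i,s)\text{ rich}}w_if_s(i)\le6C/\delta.
\end{equation}

The next lemma says that the claims at smaller scales are thinly spread.

\begin{lemma}\label{lem:thin}
Let $(i,s)$ be active, let $k\ge1$, and let $y$ be any node. The sum of $\mu_{e,s-k}$ over the links near $(i,s)$ that have an endpoint in $B(y,4r_{s-k})$ is at most
\[
\delta\,256^{1-k}\,r_{s-k}\sqrt{m_s(i)}.
\]
\end{lemma}
\begin{IEEEproof}
Let $U$ be the set of nodes that took something from these links at scale $s-k$. We may assume that $U$ is nonempty. A node lies within distance $2r_{s-k}$ of both endpoints of any link it takes from at that scale. Hence $U\subseteq B(y,6r_{s-k})$, so $m_{s-k}(u)\ge w(U)$ for all $u\in U$. The sum in question is therefore at most
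\[
\delta r_{s-k}\sum_{u\in U}\frac{w_u}{\sqrt{m_{s-k}(u)}}\le\delta r_{s-k}\sqrt{w(U)}.
\]
Pick $u\in U$. We have $d(u,i)\le r_s+2r_{s-k}$, and so $B(u,12r_{s-1})\subseteq B(i,12r_s)$. Since $(u,s-k)$ is active, \eqref{eq:active} gives
\[
w(U)\le m_{s-k}(u)\le K^{1-k}m_{s-1}(u)\le K^{1-k}m_s(i).
\]
As $\sqrt K=256$, the lemma follows.
\end{IEEEproof}

\subsubsection{The remaining scales are slow}
View link $e$ as a segment of length $\ell_e$ that is traversed at the constant \emph{speed} $\ell_e/\tau_e$. If $(i,s)$ is active, every path from $0$ to $i$ is longer than $r_s$. Its \emph{stretch at scale $s$} is the part that lies between lengths $r_s/2$ and $r_s$ from $i$, measured along the path. The stretch may begin or end inside a link. Every link that meets it is near $(i,s)$.

\begin{lemma}\label{lem:slow}
Suppose $(i,s)$ is active but neither served nor rich. With probability at least $1/2$, every path from $0$ to $i$ with finite delay spends time more than $f_s(i)/16$ on its stretch at scale $s$.
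\end{lemma}
\begin{IEEEproof}
Write $r=r_s$, $\sigma=\sqrt{m_s(i)}$ and $\bar\ell_e=\min\{\ell_e,r\}$. Throughout, we consider only links of positive rate that are near $(i,s)$.

\emph{Colors.} Since the pair was not served, every short link has been emptied, so $\mu_e=\sum_{k\ge0}\mu_{e,s-k}$. Give a short link color $k\ge0$ with probability $\mu_{e,s-k}/\mu_e$, independently of all other colors and of the delays. Give every long link color $0$. Only finitely many colors can occur, and a link of color $k\ge1$ has length at most $r_{s-k}$. Put
\[
z_{e,k}=\lambda_e\ell_e\bar\ell_e\,\Prob[e\text{ has color }k].
\]
For a short link, $z_{e,k}=\mu_{e,s-k}$. For every link, $\nu_{e,s}=\sum_k4^{-k}z_{e,k}$. Because the pair is not rich,
\begin{equation}\label{eq:total}
\sum_e\sum_{h\le k}z_{e,h}\le4^k\delta r\sigma\qquad(k\ge0).
\end{equation}
Call a link \emph{$k$-fast} if its speed is at least $4^{-k}\sigma$. By \eqref{eq:delay},
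\begin{equation}\label{eq:fast}
\E\bigl[\bar\ell_e\mathbf 1\{e\text{ is $k$-fast with color }h\}\bigr]\le4^kz_{e,h}/\sigma.
\end{equation}

\emph{A random variable that controls all paths.} Let $Y_0$ be the sum of $\bar\ell_e$ over the $0$-fast links of color $0$. By \eqref{eq:total} and \eqref{eq:fast}, $\E[Y_0]\le\delta r$. For $k\ge1$, let
\[
Y_k=\frac1{r_{s-k}}\sum_{(e,e')}\bar\ell_e\bar\ell_{e'}.
\]
The sum is over ordered pairs of distinct $k$-fast links such that $e$ has color $k$, $e'$ has color at most $k$, and some endpoint of $e$ is within distance $4r_{s-k}$ of some endpoint of $e'$.

Distinct links are independent, so \eqref{eq:fast} applies to both factors. For fixed $e'$, sum over $e$ by applying Lemma~\ref{lem:thin} at the two endpoints of $e'$. Then sum over $e'$ using \eqref{eq:total}. This gives
\begin{align*}
\E[Y_k]&\le\frac{16^k}{r_{s-k}\sigma^2}\cdot2\delta\,256^{1-k}r_{s-k}\sigma\cdot4^k\delta r\sigma\\
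&=512\,\delta^24^{-k}r.
\end{align*}
Let $Y=Y_0+\sum_{k\ge1}3^{k-1}Y_k$. Since $\sum_{k\ge1}3^{k-1}4^{-k}=1$,
\[
\E[Y]\le(\delta+512\delta^2)r<r/8.
\]
By Markov's inequality, $Y<r/4$ with probability at least $1/2$. It remains to show that a quickly traversed stretch forces $Y\ge r/4$.

\emph{Removing one color at a time.} Suppose some stretch is traversed in time at most $r/(16\sigma)$. The links that are not $k$-fast then cover at most
\[
S_k=4^{-k}r/16
\]
of its length. Let $A_k$ be the length of the stretch that is covered by links of color at least $k$.

Fix $k\ge1$ and cut the stretch into $K^k/8$ windows of length $4r_{s-k}$. Call a window \emph{weak} if at least half of it is covered by links that have color above $k$ or are not $k$-fast. The weak windows have total length at most $2(A_{k+1}+S_k)$.

In any other window, $k$-fast links of color at most $k$ cover a length greater than $2r_{s-k}$. Let $e$ be a $k$-fast link of color $k$ that covers part of such a window. It covers at most $r_{s-k}$ itself, so other $k$-fast links $e'$ of color at most $k$ cover at least $r_{s-k}$. Each of them has an endpoint within $4r_{s-k}$ of an endpoint of $e$. Hence the pairs with first link $e$ contribute at least $\ell_e$ to $Y_k$.

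Every point of the stretch with color $k$ lies in a link that is not $k$-fast, in a weak window, or in a link $e$ as just described. Therefore
\[
A_k-A_{k+1}\le S_k+2(A_{k+1}+S_k)+Y_k,
\]
that is, $A_k\le3A_{k+1}+3S_k+Y_k$. Since $A_k=0$ for large $k$, iteration gives
\[
A_1\le\sum_{k\ge1}3^{k-1}(3S_k+Y_k)=\frac{3r}{16}+Y-Y_0.
\]
Links of color $0$ cover at most $S_0+Y_0=r/16+Y_0$. The stretch has length $r/2$, so $r/2\le r/4+Y$. Thus $Y\ge r/4$, as required.
\end{IEEEproof}

\subsubsection{Summation}
On a path from $0$ to $i$ of least delay, the stretches at different scales are disjoint. By Lemmas~\ref{lem:fpp} and~\ref{lem:slow},
\[
\vbar_i=\E[T_i]\ge\frac1{32}\sum_sf_s(i),
\]
where the sum is over those $s$ for which $(i,s)$ is active but neither served nor rich. Let $\Delta=\sum_iw_i\vbar_i$. Combining this bound with \eqref{eq:Iactive}, \eqref{eq:served} and \eqref{eq:rich}, we obtain
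\[
I(w)\le24K\,(896\,C+32\,\Delta).
\]
This holds for every network, including the one in which all clocks are sped up by a factor $t>0$. So we may replace $(C,\Delta)$ by $(tC,\Delta/t)$. Minimizing over $t$ gives
\[
I(w)\le48K\sqrt{896\cdot32\,C\Delta}\le2^{29}\sqrt{C\Delta},
\]
which is \eqref{eq:converse} with $\kappa=2^{-58}$.

\section{Conclusion}\label{sec:conclusion}
This work has characterized, up to a universal constant, the ages that gossip can achieve on an undirected graph under a linear rate budget. The multiplicity of paths that makes the age of a given network laborious to evaluate is worth only a constant factor once the rates can be chosen. A tree with Poisson clocks competes with every network of independent stationary clocks, and its ages are simple sums. Theorem~\ref{thm:graph} also gives a direct relation between connectivity and optimal freshness, in which two dimensions form the boundary between polynomial and bounded age.

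Several questions remain. The constant in the converse is surely far from sharp, and it would be useful to know the largest factor by which a general network can improve on the best tree. Our trees may concentrate rate at a few hubs. When each node has a hard cap on its own rate, the converse still applies, but the matching construction may be infeasible. Theorem~\ref{thm:graph} also leaves open the optimum for a uniform source on general graphs of diameter above $\sqrt n$. Finally, clocks that are synchronized, or that react to the arrival of fresh updates, lie outside our model and call for a different converse.

\end{document}
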